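# A Short Proof of the Approximation and Coreset Bounds for $(k,\ell)$-Median under Dynamic Time Warping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conradi, Kolbe, Psarros and Rohde gave a $(32+\varepsilon)(4m\ell)^{1/p}$-approximation for $(k,\ell)$-median of $n$ curves of complexity $m$ under the $p$-dynamic time warping (DTW) distance, in time near-linear in $n$. They also gave the first $\varepsilon$-coresets for this problem. We prove both results in a short and elementary way. All arguments that need a triangle inequality are carried out under the discrete Fréchet distance, which is within a factor $(m+\ell)^{1/p}$ of $p$-DTW. The approximation then comes from one local search on greedily simplified curves, and the coreset from one union bound. The approximation factor improves to $23(m+\ell)^{1/p}$, and the running time and coreset size improve as well. The only theorems we quote are the Chernoff bound and the bound on the number of cells of a hyperplane arrangement.

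## 1 Introduction

Dynamic time warping is a standard way to compare time series and trajectories. The $(k,\ell)$-median problem asks us to summarize $n$ such curves in $\mathbb R^d$, each with at most $m$ vertices, by $k$ center curves with at most $\ell$ vertices each. For large $n$, one wants a fast approximation algorithm. One also wants a coreset, that is, a small weighted sample on which every solution has nearly its true cost. The obstacle to both is that DTW violates the triangle inequality.

Conradi, Kolbe, Psarros and Rohde [9, Section 6] overcame this obstacle. Their main theorem and the resulting coreset bound say that, with constant probability and in time

$$\widetilde O\Big(n(m^3d+k^2+k\ell^2d)+\varepsilon^{-6}d^3\ell^3k^7(m^6\ell^{12})^{1/p}\Big),\tag{1}$$

one can compute

* **(A)** a $(32+\varepsilon)(4m\ell)^{1/p}$-approximate solution with at most $k$ centers, and
* **(B)** an $\varepsilon$-coreset of size $O\big(\varepsilon^{-2}d\ell k^2(m\ell)^{2/p}\log^3(m\ell)\log^2(k)\log(\varepsilon^{-1})\log n\big)$.

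We prove (A) and (B) with a simpler algorithm and a simpler analysis.

**Related Work.** The proof in [9] approximates DTW by its shortest-path closure, using an iterated triangle inequality. This closure is expensive to compute, so two nested levels of Indyk's sampling scheme [16] are used to find a bicriteria solution. A VC dimension bound for a perturbed DTW distance and the sensitivity framework [13, 17] turn that solution into a coreset. Finally, a metric $k$-median algorithm is run on the closure of the simplified coreset. We know of no other proof of (A) and (B).

We use the discrete Fréchet distance in place of the closure. Its comparison with DTW is known, see Agarwal, Fox, Pan and Ying [1, Section 2.1]. Small coresets for the discrete Fréchet distance are known too [8]. They do not give (B), because the comparison loses far more than a factor $1+\varepsilon$.

**Approximation Algorithms for Clustering.** Driemel, Krivošija and Sohler [11] cluster curves under the Fréchet distance by simplifying them and then calling a metric algorithm. We follow that plan. Our metric algorithm is the single-swap local search of Arya et al. [2], with the incoming center drawn at random. Lattanzi and Sohler [18] introduced this randomization for $k$-means, and Beretta et al. [4] sharpened its analysis. We use the test swaps of Gupta and Tangwongsan [15], and handle the randomness by one application of the Cauchy–Schwarz inequality. The constant $6$ in our calculation also arises in the local search analysis of [5].

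**Results.** Theorem 12 gives a $23(m+\ell)^{1/p}$-approximation in time $\widetilde O(n(m^3d+k^2+k\ell^2d))$, which implies (A). Its proof uses only Lemma 3 and Section 5. It needs no coreset, metric closure or bicriteria solution, and it quotes no clustering result. Corollary 13 gives an $\varepsilon$-coreset of size $O(\varepsilon^{-2}d\ell k^2(m+\ell)^{1/p}\log(nm\ell k/\varepsilon))$ within time (1), which implies (B). Here a direct count (Lemma 6) replaces the VC theory.

## 2 Preliminaries

A *curve* is a nonempty finite sequence of points of $\mathbb R^d$, called its vertices. We write $\mathbb X^d_m$ for the set of curves with at most $m$ vertices, and $[k]=\{1,\dots,k\}$. Running times refer to the real RAM. Logarithms inside $O(\cdot)$ are taken to be at least $1$.

**Definition 1 (distances).** A *traversal* of curves $\sigma$ and $\tau$ is a sequence of index pairs that leads from $(1,1)$ to $(|\sigma|,|\tau|)$ by steps $(1,0)$, $(0,1)$ and $(1,1)$. It *matches* $\sigma_i$ with $\tau_j$ if it contains $(i,j)$. For $p\in[1,\infty)$, the $p$-DTW distance and the discrete Fréchet distance are

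$$\operatorname{dtw}_p(\sigma,\tau)=\min_W\Big(\sum_{(i,j)\in W}\|\sigma_i-\tau_j\|^p\Big)^{1/p},\qquad d_F(\sigma,\tau)=\min_W\max_{(i,j)\in W}\|\sigma_i-\tau_j\|,$$

where $W$ ranges over the traversals and the norm is Euclidean.

The usual dynamic program evaluates $d_F(\sigma,\tau)$ in time $O(|\sigma||\tau|d)$.

**Definition 2 (solutions and coresets).** The input is a set $T\subset\mathbb X^d_m$ of $n$ curves. A *solution* is a list $C=(c_1,\dots,c_k)$ of curves in $\mathbb X^d_\ell$, with repetitions allowed. Distance to $C$ means distance to a nearest member of $C$. We put

$$\operatorname{cost}(C)=\sum_{\tau\in T}\operatorname{dtw}_p(\tau,C),\qquad \operatorname{cost}_F(X,C)=\sum_{x\in X}d_F(x,C)$$

for any finite multiset $X$ of curves. The $(k,\ell)$-median problem is to minimize $\operatorname{cost}(C)$. An *$\varepsilon$-coreset* is a multiset $S$ of input curves with weights $w>0$ such that every solution $C$ satisfies

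$$\Big|\sum_{\tau\in S}w(\tau)\operatorname{dtw}_p(\tau,C)-\operatorname{cost}(C)\Big|\le\varepsilon\operatorname{cost}(C).$$

Throughout, $\lambda=(m+\ell)^{1/p}$. Both parts of the next lemma are well known.

**Lemma 3.**

1. For $\tau\in\mathbb X^d_m$ and $c\in\mathbb X^d_\ell$ we have $d_F(\tau,c)\le\operatorname{dtw}_p(\tau,c)\le\lambda\, d_F(\tau,c)$.
2. The distance $d_F$ satisfies the triangle inequality.

*Proof.* A traversal of $\tau$ and $c$ has at most $m+\ell$ pairs. Its vector $v$ of distances therefore satisfies $\|v\|_\infty\le\|v\|_p\le\lambda\|v\|_\infty$, which gives part 1.

For part 2, take optimal traversals of $(\sigma,\tau)$ and $(\tau,\omega)$. The indices matched with $\tau_j$ form an interval $I_j$ in $\sigma$ and an interval $K_j$ in $\omega$. For $j=1,2,\dots$, walk through $I_j\times K_j$ from its least corner to its greatest. Passing to the next rectangle is a step in $\{0,1\}^2$. After deleting repetitions, we have a traversal of $\sigma$ and $\omega$ in which any two matched vertices have a common partner in $\tau$. Their distance is thus at most $d_F(\sigma,\tau)+d_F(\tau,\omega)$. ∎

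The following two textbook facts are needed only for the coreset.

**Fact 4 (Chernoff bound [12, Theorem 1.1]).** Let $Z_1,\dots,Z_s$ be independent random variables with values in $[0,H]$ and mean $1$, and let $\eta\in(0,1)$. Their average differs from $1$ by more than $\eta$ with probability at most $2\exp(-\eta^2s/(3H))$.

**Fact 5 ([19, Section 6.1]).** Any $N$ hyperplanes cut $\mathbb R^D$ into at most $\sum_{i=0}^{D}\binom Ni\le(N+1)^D$ open cells.

It follows that the points of $\mathbb R^D$ have at most $(N+1)^D$ membership patterns with respect to $N$ closed halfspaces. To see this, choose one point for each pattern and enlarge the halfspaces slightly. The chosen points keep their patterns and now lie in distinct open cells.

## 3 Counting cost functions under DTW

There are infinitely many solutions, but up to scaling and a small error they induce few cost functions on $T$. Given $q:T\to(0,\infty)$ and a solution $C$ of positive cost, define

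$$f_C(\tau)=\frac{\operatorname{dtw}_p(\tau,C)}{q(\tau)\operatorname{cost}(C)}.$$

We round the distances between vertices to multiples of a unit, an idea from [9, Section 3]. Our unit is proportional to $\operatorname{cost}(C)$, so one count covers all scales.

**Lemma 6.** Let $H\ge1$, $\eta\in(0,1)$ and $M=\lceil\lambda H/\eta\rceil$. Suppose that $f_C\le H$ for every solution $C$ of positive cost. Then these solutions can be divided into at most $(nmM+2)^{(d+2)k\ell}$ classes so that $|f_C-f_{C'}|\le\eta$ on $T$ whenever $C$ and $C'$ are in the same class.

*Proof.* Put $r_C=\eta\operatorname{cost}(C)/\lambda$. Let $z$ be a vertex of a center of $C$. The *pattern* of $z$ records which of the following inequalities hold:

$$\|z-\tau_i\|\le j\,q(\tau)\,r_C\qquad(\tau\in T,\ i\in[|\tau|],\ j\in[M]).\tag{2}$$

There are at most $nmM$ of them. After squaring, each says that the point $(z,\|z\|^2,r_C^2)\in\mathbb R^{d+2}$ lies in a closed halfspace that depends on neither $z$ nor $C$. By Fact 5, at most $(nmM+1)^{d+2}$ patterns occur.

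Write the patterns of the vertices of $C$ into a $k\times\ell$ table, one row per center, leaving blanks where a center has fewer than $\ell$ vertices. Solutions with the same table form a class. This gives the stated number of classes.

Let $C$ and $C'$ have the same table, and let $\tau\in T$. Fix a center $c$ of $C$ and a traversal that together realize $\operatorname{dtw}_p(\tau,C)$. Let $c'$ be the center of $C'$ in the same row. If the traversal matches $\tau_i$ with the vertex $z$ of $c$, then

$$\|z-\tau_i\|\le\operatorname{dtw}_p(\tau,C)\le Hq(\tau)\operatorname{cost}(C)\le Mq(\tau)r_C.$$

So there is a least $j\in[M]$ for which (2) holds. The corresponding vertex $z'$ of $c'$ has the same pattern as $z$, and hence

$$\frac{\|z'-\tau_i\|}{q(\tau)r_{C'}}\le j\le\frac{\|z-\tau_i\|}{q(\tau)r_C}+1.$$

Use the same traversal for $\tau$ and $c'$. It has at most $m+\ell$ pairs, so Minkowski's inequality gives

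$$\frac{\operatorname{dtw}_p(\tau,C')}{q(\tau)r_{C'}}\le\frac{\operatorname{dtw}_p(\tau,C)}{q(\tau)r_C}+\lambda.$$

Multiplying by $\eta/\lambda$ yields $f_{C'}(\tau)\le f_C(\tau)+\eta$. The same holds with $C$ and $C'$ exchanged. ∎

## 4 Sensitivity bounds and sampling

We next bound the share of the cost that a single curve can carry. Call a map $\pi:T\to\mathbb X^d_\ell$ an *$\alpha$-assignment* if it takes at most $k$ values and

$$\Delta:=\sum_{\tau\in T}d_F(\tau,\pi(\tau))\le\alpha\operatorname{cost}_F(T,C)\quad\text{for every solution }C.$$

Given such a map, let $e(\tau)=d_F(\tau,\pi(\tau))$ and $V(\tau)=\{\sigma\in T:\pi(\sigma)=\pi(\tau)\}$. Let $\bar e(\tau)$ be the average of $e$ over $V(\tau)$. Define

$$\gamma(\tau)=\alpha\,\frac{e(\tau)+\bar e(\tau)}{\Delta}+\frac1{|V(\tau)|},\qquad\Gamma=\sum_{\tau\in T}\gamma(\tau),$$

where the first term of $\gamma$ is omitted if $\Delta=0$. Both $e$ and $\bar e$ sum to $\Delta$, so $1\le\Gamma\le2\alpha+k$. The next proof is the standard averaging argument for sensitivities (see [3, 17]), applied to $d_F$.

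**Lemma 7.** Every $\tau\in T$ and every solution $C$ satisfy $\operatorname{dtw}_p(\tau,C)\le\lambda\gamma(\tau)\operatorname{cost}(C)$.

*Proof.* For $\sigma\in V(\tau)$, the triangle inequality gives $d_F(\tau,C)\le e(\tau)+e(\sigma)+d_F(\sigma,C)$. Averaging over $\sigma$, we get

$$d_F(\tau,C)\le e(\tau)+\bar e(\tau)+\frac{\operatorname{cost}_F(T,C)}{|V(\tau)|}\le\gamma(\tau)\operatorname{cost}_F(T,C).$$

By Lemma 3, $\operatorname{dtw}_p(\tau,C)\le\lambda d_F(\tau,C)$ and $\operatorname{cost}_F(T,C)\le\operatorname{cost}(C)$. ∎

**Theorem 8.** Let $\varepsilon,\delta\in(0,1]$, $q=\gamma/\Gamma$ and $M=\lceil2\lambda^2\Gamma/\varepsilon\rceil$. Draw

$$s\ge12\lambda\Gamma\varepsilon^{-2}\big((d+2)k\ell\ln(nmM+2)+\ln(2/\delta)\big)$$

curves independently from the distribution $q$ on $T$, and give each drawn curve $\tau$ the weight $1/(s\,q(\tau))$. The resulting multiset $S$ is an $\varepsilon$-coreset with probability at least $1-\delta$.

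*Proof.* A solution of cost zero also has weighted cost zero on $S$. For any other solution $C$, the coreset condition says that the average of $f_C$ over $S$ is within $\varepsilon$ of $1$.

The function $f_C$ has mean $1$ under $q$. By Lemma 7, it takes values in $[0,H]$ for $H=\lambda\Gamma$. Apply Lemma 6 with $\eta=\varepsilon/2$, and choose one solution from each class. By Fact 4 and a union bound, with probability at least $1-\delta$ all chosen solutions have sample average within $\varepsilon/2$ of $1$. Passing to another solution in the same class changes the average by at most $\varepsilon/2$. ∎

## 5 Near-linear time approximation under the discrete Fréchet distance

To compute an assignment, we first shorten each input curve to at most $\ell$ vertices. We then cluster the shortened curves.

### 5.1 Simplification

The greedy scan below is standard for Fréchet distances, see for example [10].

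**Lemma 9.** Given $\tau\in\mathbb X^d_m$, one can compute in time $O(m^3d)$ a subsequence $\tau^*\in\mathbb X^d_\ell$ such that $d_F(\tau,\tau^*)\le2d_F(\tau,c)$ for all $c\in\mathbb X^d_\ell$.

*Proof.* For $t\ge0$, form $\tau^t$ by scanning $\tau$. Keep the first vertex, and keep a later vertex if its distance from the last kept vertex exceeds $t$. Matching each vertex with the last kept vertex at or before it shows that $d_F(\tau,\tau^t)\le t$.

Let $D$ be the set of distances between vertices of $\tau$, including $0$. Try all $t\in D$, and return $\tau^t$ for the least $t$ that leaves at most $\ell$ vertices. This takes time $O(m^3d)$.

Given $c\in\mathbb X^d_\ell$, let $t$ be the largest element of $D$ with $t\le2d_F(\tau,c)$. It suffices to show that $\tau^t$ has at most $\ell$ vertices. By the choice of $t$, consecutive kept vertices are more than $2d_F(\tau,c)$ apart. An optimal traversal of $\tau$ and $c$ therefore cannot match them with the same vertex of $c$. Since traversals are monotone, $|\tau^t|\le|c|\le\ell$. ∎

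### 5.2 Local search

Let $X$ be a multiset of $n$ curves in $\mathbb X^d_\ell$. In this subsection, the cost of $C$ means $\operatorname{cost}_F(X,C)$, and $\mathrm{opt}$ is its infimum over all solutions. The centers of these solutions need not belong to $X$.

> **Algorithm 1.** LocalSearch$(X,\delta)$
>
> 1. Choose any $c_1\in X$. For $j=2,\dots,k$, let $c_j$ be a member of $X$ farthest from $\{c_1,\dots,c_{j-1}\}$ under $d_F$. Put $C=(c_1,\dots,c_k)$.
> 2. Repeat the following round $R=\lceil49k\ln(n/\delta)\rceil$ times, skipping it if $C$ has cost zero.
>    * Draw $y\in X$ with probability proportional to $d_F(y,C)$.
>    * Replace $C$ by the cheapest among $C$ and the $k$ lists obtained by overwriting one entry of $C$ with $y$.
> 3. Return $C$.

Step 1 is Gonzalez's algorithm [14]. The analysis of step 2 rests on one observation: the usual lower bound on the gain from inserting $y$ also bounds from below the probability of drawing $y$.

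**Lemma 10.** If $C$ has cost $A>7\,\mathrm{opt}$, then one round lowers the cost by at least $A/(49k)$ in expectation.

*Proof.* Fix a solution $O=(o_1,\dots,o_k)$ of cost $B\le A/7$. Write $a(x)=d_F(x,C)$ and $b(x)=d_F(x,O)$. Partition $X$ into $X_1,\dots,X_k$ by nearest center in $O$, and into $Y_1,\dots,Y_k$ by nearest center in $C$. Let $c_{\nu(i)}$ be a center of $C$ nearest to $o_i$.

*Choosing the swaps.* As in [15], there is a map $\rho:[k]\to[k]$ that takes each value at most twice and satisfies $\rho(i)\ne\nu(i')$ whenever $i\ne i'$. To construct it, put $\rho(i)=\nu(i)$ if $i$ is the only preimage of $\nu(i)$. If $t$ indices remain, then $\nu$ maps them to at most $t/2$ values. So at least $t/2$ values lie outside the image of $\nu$. Send the remaining indices to these values, at most two to each.

*The gain of a swap.* Let $y\in X_i$, and overwrite $c_{\rho(i)}$ with $y$. Serve the members of $X$ as follows.

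* Each $x\in X_i$ goes to $y$, at distance at most $b(x)+b(y)$.
* Each $x\in Y_{\rho(i)}\cap X_{i'}$ with $i'\ne i$ goes to $c_{\nu(i')}$, which is still present. The distance is at most $b(x)+d_F(o_{i'},C)\le a(x)+2b(x)$.
* Every other $x$ keeps its center.

Thus, if $y$ is drawn, the cost drops by at least $g_+(y)=\max\{g(y),0\}$, where

$$g(y)=\sum_{x\in X_i}\big(a(x)-b(x)-b(y)\big)-2\sum_{x\in Y_{\rho(i)}}b(x).$$

*Averaging.* Put $u(y)=1/|X_i|$ for $y\in X_i$. Then $\sum_yu(y)\le k$. Since $\rho$ takes each value at most twice,

$$\sum_{y\in X}u(y)g(y)=\sum_{i:X_i\ne\emptyset}\Big(\sum_{x\in X_i}\big(a(x)-2b(x)\big)-2\sum_{x\in Y_{\rho(i)}}b(x)\Big)\ge A-6B\ge\frac A7.$$

For $x,y\in X_i$, the triangle inequality gives $a(x)-b(x)-b(y)\le a(y)$. Hence $a(y)\ge u(y)g_+(y)$. By the Cauchy–Schwarz inequality, the expected drop is at least

$$\sum_{y}\frac{a(y)}A\,g_+(y)\ge\frac1A\sum_yu(y)g_+(y)^2\ge\frac1{kA}\Big(\sum_yu(y)g_+(y)\Big)^2\ge\frac A{49k}.\qquad∎$$

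**Theorem 11.** Let $\delta\in(0,1/2]$. Algorithm 1 runs in time $O(nk(k+\ell^2d)\log(n/\delta))$. With probability at least $1-\delta$, its output has cost at most $7\,\mathrm{opt}$.

*Proof.* Let $A_t$ be the cost after $t$ rounds. After step 1, let $c_{k+1}\in X$ be farthest from $C$, at distance $r$. Then $A_0\le nr$. If $r>0$, the members $c_1,\dots,c_{k+1}$ of $X$ are pairwise at distance at least $r$. Every solution serves two of them by the same center, so $\mathrm{opt}\ge r$. In either case $A_0\le n\,\mathrm{opt}$. In particular, we may assume $\mathrm{opt}>0$.

Put $Z_t=A_t$ if $A_t>7\,\mathrm{opt}$, and $Z_t=0$ otherwise. The cost never increases, so Lemma 10 gives $\mathrm E[Z_{t+1}]\le(1-\frac1{49k})\mathrm E[Z_t]$. By Markov's inequality,

$$\Pr[A_R>7\,\mathrm{opt}]\le\frac{\mathrm E[Z_R]}{7\,\mathrm{opt}}\le n\,e^{-R/(49k)}\le\delta.$$

For the running time, maintain the $nk$ distances between $X$ and $C$. Step 1 takes time $O(nk\ell^2d)$. In each round, the distances to $y$ take time $O(n\ell^2d)$. Finding the nearest and second nearest entries of $C$ for all $x$ takes time $O(nk)$. Each of the $k$ swaps can then be evaluated in time $O(n)$. ∎

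## 6 Application to DTW

We now combine the two steps of Section 5 and return to DTW.

> **Algorithm 2.** $(k,\ell)$-Median$(T,\delta)$
>
> 1. Compute the multiset $X=\{\tau^*:\tau\in T\}$ by Lemma 9.
> 2. Compute $\hat C=$ LocalSearch$(X,\delta)$.
> 3. Return $\hat C$ and the map $\pi$ that sends $\tau$ to a center of $\hat C$ nearest to $\tau^*$ under $d_F$.

**Theorem 12.** Let $\delta\in(0,1/2]$. Algorithm 2 runs in time

$$O\big(nm^3d+nk(k+\ell^2d)\log(n/\delta)\big).$$

With probability at least $1-\delta$, the map $\pi$ is a $23$-assignment and $\hat C$ is a $23(m+\ell)^{1/p}$-approximation for $(k,\ell)$-median under $\operatorname{dtw}_p$.

*Proof.* The running time follows from Lemma 9 and Theorem 11. Suppose that the local search succeeds, and let $C$ be any solution. Lemma 9 gives $d_F(\tau,\tau^*)\le2d_F(\tau,C)$, and hence $d_F(\tau^*,C)\le3d_F(\tau,C)$. Therefore

$$\begin{aligned}\sum_{\tau\in T}d_F(\tau,\pi(\tau))&\le\sum_{\tau\in T}d_F(\tau,\tau^*)+\operatorname{cost}_F(X,\hat C)\\&\le2\operatorname{cost}_F(T,C)+7\operatorname{cost}_F(X,C)\le23\operatorname{cost}_F(T,C).\end{aligned}$$

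By Lemma 3, $\operatorname{cost}(\hat C)\le\lambda\sum_\tau d_F(\tau,\pi(\tau))\le23\lambda\operatorname{cost}(C)$. ∎

Since $23(m+\ell)^{1/p}<32(4m\ell)^{1/p}$, taking $\delta$ constant proves (A), without the second term of (1).

**Corollary 13.** Let $\varepsilon\in(0,1]$ and $\delta\in(0,1/2]$. With probability at least $1-\delta$, one can compute an $\varepsilon$-coreset for $(k,\ell)$-median under $\operatorname{dtw}_p$ of size

$$s=O\Big(\varepsilon^{-2}k\,(m+\ell)^{1/p}\big(d\ell k\log(nm\ell k/\varepsilon)+\log(1/\delta)\big)\Big).$$

The running time is that of Theorem 12 plus $O(s\log n)$.

*Proof.* Run Algorithm 2 and apply Theorem 8 to $\pi$ with $\alpha=23$, each with failure probability $\delta/2$. Then $\Gamma\le k+46$ and $M=O((m+\ell)^2k/\varepsilon)$, which gives the size. Each $\pi(\tau)$ is a subsequence of an input curve, so all values $e(\tau)$ and $\gamma(\tau)$ can be computed in time $O(nm^2d)$. Each draw takes time $O(\log n)$, by binary search in the prefix sums of $q$. ∎

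For constant $\delta$, this size is within the bound in (B), because $m+\ell\le2m\ell$. The extra time $O(s\log n)$ is within the second term of (1). This proves (B).

## 7 Conclusion

Two changes shorten the argument of [9]. First, the discrete Fréchet distance can be evaluated one pair at a time, unlike the metric closure of DTW. Local search can therefore run on all $n$ simplified curves, and the approximation no longer depends on the coreset. Second, the normalized DTW cost functions can be counted directly, so a union bound suffices for the coreset. The VC dimension bound and the iterated triangle inequality of [9], which have uses of their own, are neither needed nor reproved here.

Algorithm 2 never uses the value of $p$. When it succeeds, the same $k$ centers satisfy Theorem 12 for all $p\in[1,\infty)$ at once. The factor $\log n$ in the coreset size comes from the union bound over discretized solutions, a technique used for metric coresets by Chen [7]. The approximation factor still grows with $m$, as it does in [9] and in the earlier clustering algorithm of Buchin et al. [6]. Removing this dependence will take more than a comparison with the Fréchet distance.
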